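\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\calO}{\mathcal O}
\newcommand{\calV}{\mathcal V}
\newcommand{\calD}{\mathcal D}
\newcommand{\calH}{\mathcal H}
\newcommand{\RG}{\mathbb R\Gamma}
\newcommand{\RHom}{\mathbb R\mathrm{Hom}}
\newcommand{\Dcris}{\mathbb D_{\mathrm{cris}}}
\DeclareMathOperator{\AN}{AN}
\DeclareMathOperator{\Cris}{Cris}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\spe}{sp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

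\begin{document}

\title{The morphisms of cohomological descent on the overconvergent site}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a morphism of varieties in characteristic $p$ is universally of cohomological descent for crystals on the good overconvergent site if and only if it is an $h$-cover. Descent along $h$-hypercovers holds for arbitrary crystals and unbounded complexes, with no finiteness or goodness hypothesis. It is effective on the good site, but not on the full one.
\end{abstract}

\maketitle

\section{Introduction}

Most basic theorems of rigid cohomology are first proved for smooth varieties and then carried to all varieties by cohomological descent. It is therefore useful to know exactly which covers, and which coefficients, the method allows.

Chiarellotto and Tsuzuki \cite{CT,Tsu} established descent for overconvergent isocrystals along \'etale and proper hypercovers. Working on le Stum's overconvergent site \cite{LS11}, Zureick-Brown \cite[Theorem 1.1]{ZB} proved that finitely presented crystals satisfy cohomological descent for fppf and proper hypercovers. His argument requires the restriction to good overconvergent varieties. Effective descent for overconvergent isocrystals is due to Shiho \cite[Proposition 7.3]{Shi} and Lazda \cite{Laz}, following Ogus \cite{Ogu} in the convergent case.

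Two later results allow larger categories of coefficients. Le Stum \cite{LS22} proves cohomological and effective $h$-descent for \emph{constructible} crystals, on a site built from locally noetherian formal schemes and adic spaces. Qin \cite{Qin} proves $h$-hyperdescent for the arithmetic de Rham stack, whose quasi-coherent sheaves over a discretely valued base are \emph{solid} overconvergent crystals.

These are all sufficient conditions. In this paper we remove the finiteness and goodness hypotheses from Zureick-Brown's theorem, and we determine exactly the class of morphisms for which it holds.

A \textsf{valuative point} of a variety $Y$ is a morphism $y\colon\Spec R\to Y$, where $R$ is a valuation ring with algebraically closed fraction field. For $X\to Y$ we write $X(y)$ for the set of lifts of $y$. We call $X\to Y$ an \textsf{$h$-cover} if every $X(y)$ is nonempty. We call an augmented simplicial variety $X_\bullet\to Y$ \textsf{valuatively acyclic} if every simplicial set $X_\bullet(y)$ has the rational homology of a point. Proper surjections and fppf covers are $h$-covers, and $h$-hypercovers are valuatively acyclic (Section \ref{SS:h}).

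\begin{theorem}\label{T:descent}
Let $X_\bullet\to Y$ be valuatively acyclic. Let $T\to Y$ be a morphism of presheaves on either the full or the good overconvergent site, and let $p\colon X_\bullet\times_YT\to T$ be the projection. Then
\[
E\longrightarrow \mathbb Rp_*p^*E
\]
is an isomorphism for every crystal $E$ on $T$. The same holds for every unbounded complex whose cohomology sheaves are crystals, and for every derived crystal.
\end{theorem}

Derived crystals are the complexes that satisfy the crystal condition for derived pullback. They form an $\infty$-category $\Dcris(T)$.

\begin{theorem}\label{T:effective}
\leavevmode
\begin{itemize}
\item[(i)] Let $X_\bullet\to Y$ be an $h$-hypercover and $T\to Y$ a morphism of presheaves on the good site. Then $\Dcris(T)\to\Tot\Dcris(X_\bullet\times_YT)$ is an equivalence. The same holds for crystals and for finitely presented crystals.
\item[(ii)] On the full site, descent is not effective. If $\operatorname{char}k\neq2$, it fails for the squaring map of $\mathbb G_m$ and a descent datum on the structure sheaf.
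\end{itemize}
\end{theorem}

\begin{theorem}\label{T:converse}
Suppose that $\operatorname{char}k>0$, and work on the good site. For a morphism of varieties $f\colon X\to Y$, not necessarily quasi-compact, the following are equivalent.
\begin{itemize}
\item[(a)] $f$ is an $h$-cover.
\item[(b)] $f$ is universally of cohomological descent for all crystals.
\item[(c)] $f$ is universally of cohomological descent for finitely presented crystals.
\item[(d)] For every variety $Y'\to Y$, the \v Cech nerve of $X\times_YY'\to Y'$ computes the rigid cohomology of $Y'$ with constant coefficients.
\item[(e)] $f$ is universally of effective descent for derived crystals.
\end{itemize}
If $f$ is quasi-compact, they are also equivalent to:
\begin{itemize}
\item[(f)] Every base change of $f$ is of effective descent for overconvergent isocrystals.
\end{itemize}
\end{theorem}

Thus, for a class $\mathbf P$ of morphisms that contains the isomorphisms and is stable under base change, the theorem of \cite{ZB} holds for $\mathbf P$-hypercovers if and only if $\mathbf P$ consists of $h$-covers.

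\begin{remark}
On the good site, Theorems \ref{T:descent} and \ref{T:effective}(i) are counterparts of the results of le Stum and Qin, for arbitrary modules and over a ground field that need not be discretely valued. Our proofs use neither result. On le Stum's adic site, descent for arbitrary crystals is false (Remark \ref{R:adic}). We know of no earlier form of Theorem \ref{T:converse}, nor of the statements about the full site beyond the special cases treated in \cite{LS11,ZB}.
\end{remark}

\begin{remark}
An $h$-cover is not a covering in the overconvergent site. We show that it nevertheless splits after three operations: shrinking the analytic space, passing to a finite Galois cover, and covering the tube by finitely many closed subsets. Descent along each of these can be checked on stalks, so no coherence is needed. For the converse, we show that one valuative point without a lift forces a nonzero class of top degree to vanish on the \v Cech nerve of a suitable base change.
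\end{remark}

\begin{remark}
Theorem \ref{T:converse} classifies morphisms. For a general augmented simplicial variety we prove only the sufficient condition of Theorem \ref{T:descent}, and we do not claim that it is necessary.
\end{remark}

\subsection{Applications}
The following are immediate.
\begin{enumerate}
\item (A pointwise criterion.) If every $X_n\to Y$ is proper, then by the valuative criterion the hypothesis of Theorem \ref{T:descent} need only be checked at geometric points of $Y$.
\item (Finite quotients.) Let $X\to Y$ be a proper surjection, and let a finite group $G$ act on $X$ over $Y$, transitively on geometric fibers. The simplicial variety $G^\bullet\times X$ need not be a hypercover, but it is valuatively acyclic. Hence $H^i(Y,E)=H^i(X,E)^G$ for every crystal $E$, on either site.
\item (Topological invariance.) If $X\to Y$ is a universal homeomorphism, the constant simplicial variety $X$ is an $h$-hypercover of $Y$. On the good site, $X$ and $Y$ therefore have the same crystals and derived crystals.
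\end{enumerate}

\subsection{Organization of the paper}
Section \ref{S:notation} fixes notation and Section \ref{S:background} collects formal facts about descent. In Section \ref{S:site} we refine the topology of the overconvergent site so that $h$-covers become coverings. Section \ref{S:descent} proves Theorems \ref{T:descent} and \ref{T:effective}, and Section \ref{S:converse} proves Theorem \ref{T:converse}.

\section{Notation and conventions}\label{S:notation}

We fix a field $K$ of characteristic $0$, complete for a nontrivial non-archimedean absolute value, with valuation ring $\calV$ and residue field $k$. We also fix $\varpi\in K$ with $0<|\varpi|<1$. Varieties, formal schemes and analytic varieties are as in \cite{LS11} and \cite[\S2]{ZB}. In particular, a \textsf{variety} is a $k$-scheme with a locally finite cover by open subschemes of finite type. It need not be quasi-compact or separated.

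\smallskip
\textbf{Analytic spaces}: An \textsf{analytic variety} is a locally Hausdorff strictly $K$-analytic Berkovich space. Sheaves are taken in the ordinary topology. The completed residue field at $v$ is $\calH(v)$, and its residue field is $\widetilde{\calH(v)}$. For a formal scheme $P$, the preimage of a closed set under $\spe\colon P_K\to P_k$ is open. We use three further facts, none of which requires goodness.
\begin{itemize}
\item[(A1)] If $v\in V$ and $L/\calH(v)$ is finite Galois with group $G$, then some open neighborhood of $v$ has a finite \'etale $G$-torsor with a single point $w$ over $v$, and $\calH(w)=L$ \cite[Theorem 3.4.1]{Berk}.
\item[(A2)] Every point has a neighborhood $W$ that is a compact Hausdorff analytic variety. Any morphism $W\to P_K$ is the generic fiber of a morphism $Q\to P$, with $Q$ a quasi-compact admissible formal scheme (\cite[Theorem 1.6.1]{Berk}, \cite[Theorem 4.1]{BL}).
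\item[(A3)] Such a $W$ has finite covering dimension \cite[Proposition 1.2.18]{Berk}.
\end{itemize}

\smallskip
\textbf{Complexes}: Derived categories are unbounded and are regarded as $\infty$-categories. The symbol $\Tot$ denotes the homotopy limit of a cosimplicial object. For a presheaf of sets $S$, we write $\Q[S]$ for the presheaf of free vector spaces on $S$.

\section{Background on descent}\label{S:background}

\subsection{Generating families}
Let $C$ be a category with fiber products, and let $\Phi$ be a functor from $C^{\mathrm{op}}$ to an $\infty$-category with limits. We extend $\Phi$ to presheaves by $\Phi(T)=\lim_{U\to T}\Phi(U)$. We say that $\Phi$ \textsf{satisfies descent} for $\{U_i\to U\}$ if
\[
\Phi(U)\xrightarrow{\ \sim\ }\Tot\Bigl([n]\mapsto\prod_{i_0,\dots,i_n}\Phi(U_{i_0}\times_U\dots\times_UU_{i_n})\Bigr).
\]
The right side is the value of $\Phi$ on the sieve generated by the family. The sieves for which $\Phi$ satisfies descent after every base change form a topology \cite[Appendix C]{Hoy}.

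Fix a class of \textsf{basic} families, stable under base change, and let $\tau$ be the topology that it generates. By the fact just quoted, $\Phi$ is a $\tau$-sheaf as soon as it satisfies descent for basic families.

A complex $\Phi$ of presheaves of $\Q$-vector spaces is \textsf{$\tau$-local} if $\RHom(N,\Phi)=0$, in the derived category of presheaves, for every complex $N$ whose $\tau$-sheafification is exact. Homotopy limits of $\tau$-local complexes are $\tau$-local. The next two lemmas are standard.

\begin{lemma}\label{L:local}
A bounded below complex $\Phi$ that satisfies descent for basic families is $\tau$-local.
\end{lemma}

\begin{proof}
Let $J$ be a bounded below injective resolution of the $\tau$-sheafification of $\Phi$. It is $\tau$-local and satisfies descent for basic families. So it suffices to show that the cone of $\Phi\to J$ is exact as a complex of presheaves.

Suppose not, and let $F$ be its lowest nonzero cohomology presheaf. The cone satisfies descent, so $F(U)\to\prod F(U_i)$ is injective for every basic family. The sieves with this injectivity property after every base change form a topology, so $F$ is $\tau$-separated. But the sheafification of $F$ is zero. Hence $F=0$, a contradiction.
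\end{proof}

Recall that a sheaf of spaces is \textsf{hypercomplete} if and only if it satisfies descent for hypercovers \cite[Theorem 6.5.3.12]{Lur}. The augmented chain complex of a hypercover is locally exact. So the sheaf of spaces underlying a $\tau$-local complex is hypercomplete.

\begin{lemma}\label{L:hyper}
Let $\calD$ be a $\tau$-sheaf of $\infty$-categories. Suppose that for all $U\in C$ and $M,N\in\calD(U)$, the sheaf of maps from $M$ to $N$ on $C_{/U}$ is hypercomplete. Then $\calD(T)\cong\Tot\calD(T_\bullet)$ for every $\tau$-hypercover of presheaves $T_\bullet\to T$.
\end{lemma}

\begin{proof}
It suffices to show that the sheaf of spaces $\mathcal G=\mathrm{Map}(\Delta^n,\calD)$ is hypercomplete for $n=0,1$. Consider the sheaf of paths between two sections of $\mathcal G$. For $n=0$ it is a subobject of a sheaf of maps. For $n=1$ it is a fiber product of two such subobjects over a sheaf of maps. In both cases it is hypercomplete.

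Hypercompletion is left exact and commutes with restriction to $C_{/U}$. So the map from $\mathcal G$ to its hypercompletion is an equivalence on sheaves of paths, that is, a monomorphism. It is also an effective epimorphism, and hence an equivalence.
\end{proof}

\subsection{$h$-covers}\label{SS:h}
A family $\{X_\alpha\to Y\}$ is \textsf{$h$-covering} if every valuative point of $Y$ lifts to some $X_\alpha$. Valuation rings with algebraically closed fraction field are the local rings of Voevodsky's $h$-topology \cite{Voe,GK}, so this agrees with the usual notion. In particular, proper surjections and fppf covers are $h$-covers.

An \textsf{$h$-hypercover} is an augmented simplicial variety $X_\bullet\to Y$ such that the maps $X_{n+1}\to(\cosk_n\sk_nX_\bullet)_{n+1}$ are $h$-covers for all $n\geq-1$. Equivalently, every $X_\bullet(y)$ is a contractible Kan complex.

Let $N$ be a presheaf on varieties over $Y$. Its \textsf{stalk} at a valuative point $y$ is the filtered colimit $N(y)$ of the $N(Z)$ over all factorizations $\Spec R\to Z\to Y$ of $y$. Taking stalks is exact, and $\Q[X](y)=\Q[X(y)]$. If all stalks of a presheaf of vector spaces vanish, then by definition each of its sections vanishes on an $h$-covering family.

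\section{The overconvergent site}\label{S:site}

\subsection{Recollections}
We refer to \cite{LS11} and \cite[\S4]{ZB} for the following. An \textsf{overconvergent variety} $(X,V)=(X\subset P\leftarrow V)$ consists of a locally closed embedding of a variety $X$ in a formal scheme $P$ and a morphism of analytic varieties $V\to P_K$. Its \textsf{tube} $]X[_V$ is the preimage of $X$ in $V$, ringed by the restriction of $\calO_V$. It is \textsf{good} if every point of the tube has an affinoid neighborhood in $V$.

The category $\AN^\dagger(\calV)$ is obtained from the category of \textsf{formal morphisms}, that is, compatible triples of morphisms, by inverting strict neighborhoods. Every morphism becomes formal after its source is replaced by an isomorphic object. Fiber products of formal morphisms are computed componentwise. The topology comes from open covers of $V$. From now on $C$ denotes either this \textsf{full site} or the \textsf{good site} $\AN^\dagger_{\mathrm g}(\calV)$ of good objects. A variety $Y$ defines the presheaf $(X,V)\mapsto\mathrm{Hom}(X,Y)$ on $C$.

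Let $T$ be a presheaf on $C$. A sheaf $F$ on $C_{/T}$ has a \textsf{realization} $F_{X,V}$ on the tube of each object over $T$. Realization is exact, and
\[
\RG((X,V),F)=\RG(]X[_V,F_{X,V}).
\]
The structure sheaves of the tubes form a ring $\calO^\dagger_T$. For a morphism $u\colon(X',V')\to(X,V)$ we write $u^\dagger$ for pullback of modules along the map of tubes. An $\calO_T^\dagger$-module $E$ is a \textsf{crystal} if all transition maps $u^\dagger E_{X,V}\to E_{X',V'}$ are isomorphisms. A complex $E$ is a \textsf{derived crystal} if all the maps $\mathbb Lu^\dagger E_{X,V}\to E_{X',V'}$ are isomorphisms.

The left adjoint of realization sends a complex $M$ on $]X[_V$ to the complex on $C_{/(X,V)}$ with realizations $\mathbb Lu^\dagger M$. It therefore identifies $\Dcris(X,V)$ with the derived category of all modules on the tube. Since complexes of sheaves glue, $\Dcris(T)=\lim_{U\to T}\Dcris(U)$. The same statements hold for the category $\Cris^\dagger$ of crystals, with modules in place of complexes.

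\subsection{A finer topology}

\begin{definition}\label{D:tau}
A family in $C$ is \textsf{basic} if it is isomorphic to one of the following.
\begin{itemize}
\item[(O)] $\{(X,V_i)\to(X,V)\}$, where $\{V_i\}$ is an open cover of $V$.
\item[(G)] $(X,W)\to(X,V)$, where $\pi\colon W\to V$ is a finite \'etale torsor under a finite group $G$.
\item[(C)] A finite family of formal morphisms $(X_i\subset P_i\leftarrow V)\to(X\subset P\leftarrow V)$ that are the identity on $V$, such that the tubes $]X_i[_V$ are closed in $]X[_V$ and cover it.
\end{itemize}
In (O) and (G) the embedding $X\subset P$ is unchanged. We denote by $\tau$ the topology generated by the basic families.
\end{definition}

The tube of a fiber product is the intersection of the preimages of the tubes of the factors. So each of the three types is stable under base change. Unless $\tau$ is mentioned, sheaves and cohomology always refer to the original topology.

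\subsection{Splitting $h$-covers}

\begin{lemma}\label{L:model}
Let $W$ be a compact Hausdorff analytic variety with a morphism $W\to P_K$. Let $w\in W$ and $a_1,\dots,a_n\in\widetilde{\calH(w)}^\times$. Then there is a model $Q\to P$ as in {\rm(A2)} with the following properties, where $\overline Z\subset Q_k$ is the reduced closure of $z=\spe(w)$.
\begin{itemize}
\item[(i)] Each $a_i$ lies in the function field $\kappa(z)\subset\widetilde{\calH(w)}$ of $\overline Z$.
\item[(ii)] At every point of $\overline Z$, and for every $i$, either $a_i$ or $a_i^{-1}$ is regular.
\end{itemize}
\end{lemma}

\begin{proof}
Start with any model. Both properties persist under admissible blow ups, so it suffices to treat a single element $a$.

Let $\Spf A$ be an open neighborhood of $z$. The fraction field of the image of $A$ is dense in $\calH(w)$. So $a$ is the reduction of $f(w)/g(w)$ for some $f,g\in A$, and $|f(w)|=|g(w)|>|\varpi|^m$ for some $m$. Extend $(f,g,\varpi^m)$ to an open ideal of finite type on $Q$ and blow it up. The new specialization of $w$ lies in the chart where $g$ generates the ideal. There $f/g$ is regular, and its value at that point is $a$. This gives (i).

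Now let $I\subset\calO_{\overline Z}$ be the nonzero coherent ideal of sections $g$ such that $ag$ is regular. On the quasi-compact and quasi-separated scheme $Q\bmod\varpi$, every quasi-coherent ideal is a filtered union of ideals of finite type. So there is an open ideal $J\subset\calO_Q$ of finite type with $J\calO_{\overline Z}=I+aI$. Blow up $J$. In each local ring of the new $\overline Z$, the ideal generated by $I+aI$ is nonzero and principal. It is therefore generated by $g$ or by $ag$, for some nonzero local section $g$ of $I$. In the first case $a$ is regular, and in the second $a^{-1}$ is.
\end{proof}

\begin{proposition}\label{P:cover}
Let $(Y,V)\in C$ and let $\{X_\alpha\to Y\}$ be $h$-covering. Then the morphisms $(Y',V')\to(Y,V)$ such that $Y'\to Y$ factors through some $X_\alpha$ form a $\tau$-covering sieve.
\end{proposition}

\begin{proof}
The assertion is $\tau$-local on $(Y\subset P\leftarrow V)$. All the objects constructed below are good if $(Y,V)$ is good.

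\smallskip
Step 0: (Reduction to affine $Y$.) Let $v\in\,]Y[_V$ have specialization $y$. Let $Y_1,\dots,Y_r$ be the members of a locally finite affine open cover of $Y$ that contain $y$. They cover the closure of $y$ in $Y$. The preimage $V'\subset V$ of the closure of $y$ in $P_k$ is an open neighborhood of $v$, and $\{(Y_i,V')\to(Y,V')\}$ is of type (C). So we may assume that $Y$ is affine. It then suffices to prove the assertion near each point $v$ of the tube.

\smallskip
Step 1: (Finitely many lifts suffice.) Let $\Omega$ be the residue field of an algebraic closure of $\calH(v)$. It is algebraically closed. Let $B$ be the image of $\calO(Y)$ in $\kappa(\spe(v))\subset\Omega$. Every valuation ring $R$ of $\Omega$ containing $B$ gives a valuative point of $Y$. This point lifts to some $X_\alpha$, and the lift lands in an affine open subscheme. Hence $R$ contains a finitely generated $B$-algebra $A$ such that $\Spec A\to Y$ factors through $X_\alpha$.

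The set of these $R$ is quasi-compact for the topology generated by the sets $\{R\supset A\}$ \cite[VI, \S17]{ZS}. So there are finitely many such algebras $A_1,\dots,A_m\subset\Omega$ with the property that every valuation ring of $\Omega$ containing $B$ contains one of them. Choose finitely many nonzero generators of each $A_j$ over $B$, and call all of these generators $a_1,\dots,a_n$.

\smallskip
Step 2: (A Galois cover.) The $a_i$ lie in the residue field of a finite Galois extension $L$ of $\calH(v)$. After shrinking $V$, choose $\pi\colon W\to V$ and $w$ as in (A1). Apply Lemma \ref{L:model} to a compact neighborhood of $w$, obtaining $Q\to P$ and $\overline Z$. The preimage of $\overline Z$ in $Q_K$ is a neighborhood of $w$ in $W$. The map $\pi$ is closed and $\pi^{-1}(v)=\{w\}$. So after shrinking $V$ again, we may assume that $W$ is open in $Q_K$ and specializes into $\overline Z$. As $(Y,W)\to(Y,V)$ is of type (G), it suffices to treat $(Y,W)$.

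\smallskip
Step 3: (A closed cover.) The scheme $\overline Z$ maps into the closure of $Y$ in $P_k$. So the preimage $Z$ of $Y$ is open in $\overline Z$. It is reduced, hence maps to the scheme $Y$, and $]Z[_W=\,]Y[_W$. Let $Z_j\subset Z$ be the open subscheme on which the generators of $A_j$ are regular. Then $Z_j\to Y$ factors through $\Spec A_j$, and hence through some $X_\alpha$.

We claim that the $Z_j$ cover $Z$. Given $x\in Z$, choose a valuation ring $R$ of $\Omega$ dominating $\calO_{Z,x}$. It contains some $A_j$. For each generator $a$ of $A_j$, either $a$ or $a^{-1}$ lies in $\calO_{Z,x}$. In the second case $a^{-1}$ is a unit of $R$, hence of $\calO_{Z,x}$. So $x\in Z_j$.

Thus $\{(Z_j\subset Q\leftarrow W)\to(Y\subset P\leftarrow W)\}$ is a family of type (C) that belongs to the sieve.
\end{proof}

\section{Descent for overconvergent crystals}\label{S:descent}

\subsection{Closed covers and Galois covers}
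Only two properties of crystals will matter.

\begin{definition}
A sheaf $F$ of $\Q$-vector spaces on $C_{/T}$ is a \textsf{weak crystal} if the following hold.
\begin{itemize}
\item[(W1)] For every formal morphism $(X',V)\to(X,V)$ over $T$ that is the identity on $V$, the map $F_{X,V}|_{]X'[_V}\to F_{X',V}$ is an isomorphism.
\item[(W2)] For every cover of type (G) over $T$, the map $F_{X,V}\to(\pi_*F_{X,W})^G$ is an isomorphism.
\end{itemize}
\end{definition}

For a cover of type (G), the map of tubes is proper and separated with finite fibers. So $\pi_*$ is exact, and its stalk at $v$ is the direct sum of the stalks at the points over $v$.

\begin{lemma}\label{L:weak}
Crystals, and the cohomology sheaves of derived crystals, are weak crystals.
\end{lemma}

\begin{proof}
In (W1) the functor $u^\dagger$ is restriction to a subspace, which is exact, so the claim is the crystal condition.

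For (W2), fix $v\in\,]X[_V$ and put $A=\calO_{V,v}$ and $B=\prod_{w\mapsto v}\calO_{W,w}$. Galois descent on affinoid domains gives $\calO_V=(\pi_*\calO_W)^G$, so $A=B^G$. Let $E$ be a crystal and let $M$ be the stalk of $E_{X,V}$ at $v$. The stalk of $\pi_*E_{X,W}$ is $M\otimes_AB$, with $G$ acting through $B$. Averaging over $G$ is an $A$-linear projector of $B$ with image $A$, so $(M\otimes_AB)^G=M$. For a derived crystal, the same projector gives $H^i(M\otimes^{\mathbb L}_AB)^G=H^i(M)$.
\end{proof}

This argument does not require $B$ to be a Galois $A$-algebra. Without goodness it need not be one; see Section \ref{SS:example}.

\begin{proposition}\label{P:local}
Let $E$ be a complex of sheaves of $\Q$-vector spaces on $C_{/T}$ whose cohomology sheaves are weak crystals. Then $\Phi_E=\RG(-,E)$ is $\tau$-local.
\end{proposition}

\begin{proof}
First let $E$ be a single weak crystal $F$. Descent for families of type (O) holds for every sheaf.

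For type (C), the tubes of the iterated fiber products are the intersections of the closed sets $]X_i[_V$. By (W1), the realizations of $F$ on them are the restrictions of $F_{X,V}$. Their direct images form the \v Cech complex of a finite closed cover. This is a resolution of $F_{X,V}$, as one sees on stalks.

For type (G), the iterated fiber products are the objects $(X,G^n\times W)$. The direct images of the realizations form the standard cochain complex of $G$ with values in $\pi_*F_{X,W}$. Since $|G|$ is invertible, (W2) shows that this is a resolution of $F_{X,V}$.

In both cases the direct image functors are exact, so applying $\RG(]X[_V,-)$ gives descent. If $E$ is bounded below, then in each degree the descent condition involves only finitely many cohomology sheaves. So $\Phi_E$ satisfies descent for basic families, and it is $\tau$-local by Lemma \ref{L:local}.

Now let $E$ be arbitrary, with canonical truncations $E^{\geq-n}$. A tube is locally closed in an analytic variety. By (A3), each of its points has a basis of $\sigma$-compact open neighborhoods of bounded covering dimension. These are paracompact, so their cohomological dimension is bounded as well. On such a space every complex of sheaves is the homotopy limit of its truncations (\cite[Proposition 3.13]{Spa}, \cite[Tag 0D63]{Sta}). Hence $\Phi_E=\mathbb R\lim_n\Phi_{E^{\geq-n}}$, which is $\tau$-local.
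\end{proof}

\subsection{Hypercovers}
Let $T\to Y$ be given. A presheaf $N$ on varieties over $Y$ defines a presheaf $N^\dagger\colon(Y',V)\mapsto N(Y')$ on $C_{/T}$.

\begin{corollary}\label{C:stalks}
Let $E$ be as in Proposition \ref{P:local}. Let $N$ be a complex of presheaves of $\Q$-vector spaces on varieties over $Y$ whose stalks at all valuative points are exact. Then $\RHom(N^\dagger,\Phi_E)=0$.
\end{corollary}

\begin{proof}
Every section of a cohomology presheaf of $N$ vanishes on an $h$-covering family. By Proposition \ref{P:cover}, the $\tau$-sheafification of $N^\dagger$ is exact. Now apply Proposition \ref{P:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:descent}]
We must show, for every object $U$ over $T$, that
\[
\RG(U,E)\longrightarrow\RG(U,\mathbb Rp_*p^*E)=\Tot\RG(X_\bullet\times_YU,E)
\]
is an isomorphism. We may assume that $T=U$. Up to a shift, the cone of this map is $\RHom(N^\dagger,\Phi_E)$, where
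\[
N=\bigl(\cdots\to\Q[X_1]\to\Q[X_0]\to\Q[Y]\bigr).
\]
The stalk $N(y)$ is the augmented chain complex of $X_\bullet(y)$, which is exact by hypothesis. The cone vanishes by Lemma \ref{L:weak} and Corollary \ref{C:stalks}.
\end{proof}

\subsection{Effectivity}

\begin{proof}[Proof of Theorem \ref{T:effective}(i)]
Let $C$ be the good site. The functor from varieties to presheaves on $C$ preserves finite limits. So by Proposition \ref{P:cover}, $X_\bullet\times_YT\to T$ is a $\tau$-hypercover. We check the hypotheses of Lemma \ref{L:hyper} for $\Dcris$. Descent for families of type (O) is the gluing of complexes of sheaves.

\smallskip
Step 1: (Type (C).) For a nonempty set $I$ of indices, let $\Theta_I=\bigcap_{i\in I}\,]X_i[_V$, and let $\iota_I$ be its inclusion in $]X[_V$. A descent datum is a system of complexes $M_I$ on the $\Theta_I$, compatible with restriction. The restriction functor from complexes on $]X[_V$ to descent data has the right adjoint $(M_I)\mapsto\lim_I\iota_{I*}M_I$. This limit is finite, so it commutes with stalks.

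Fix a point $v$, and let $I_v$ be the nonempty set of $i$ such that $v\in\,]X_i[_V$. The diagram of stalks at $v$ is constant on the nonempty subsets of $I_v$, and is zero on all other $I$. Its limit is therefore that constant value. So the unit and the counit are isomorphisms.

\smallskip
Step 2: (Type (G).) A descent datum is a $G$-equivariant complex $N$ on $]X[_W$, and the right adjoint of pullback sends it to the homotopy invariants of $\pi_*N$. Since $|G|$ is invertible, taking invariants commutes with stalks and cohomology. The unit is an isomorphism by Lemma \ref{L:weak}.

Let $A$ and $B$ be as in that lemma. By goodness, $v$ has an affinoid neighborhood $V_0$, and $B=\calO(\pi^{-1}V_0)\otimes_{\calO(V_0)}A$. So $B$ is a finite \'etale $G$-Galois $A$-algebra. On stalks and cohomology, the counit is the map $B\otimes_AH^G\to H$, where $H=H^i(\pi_*N)_v$. It is an isomorphism by Galois descent for modules. Thus $\Dcris$ is a $\tau$-sheaf.

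\smallskip
Step 3: (Hypercompleteness.) Let $U=(X,V)$ and $M,N\in\Dcris(U)$. We claim that the complex of presheaves $U'\mapsto\RHom(M|_{U'},N|_{U'})$ on $C_{/U}$ is $\tau$-local. The class of $M$ for which this holds is stable under shifts and colimits. So we may assume that $M_{X,V}$ is the extension by zero of the structure sheaf of $]X[_{V'}$, for an open subset $V'\subset V$. The complex is then
\[
U'\mapsto\Phi_N\bigl(U'\times_U(X,V')\bigr).
\]
This is the direct image of the restriction of $\Phi_N$ to $C_{/(X,V')}$. That restriction is $\tau$-local by Proposition \ref{P:local}. So is its direct image, because the left adjoint is restriction, which preserves local exactness. Lemma \ref{L:hyper} now gives the theorem for $\Dcris$.

\smallskip
Step 4: (Crystals.) Steps 1 and 2 apply equally to modules in place of complexes. The sheaves of maps are then sheaves of sets, hence hypercomplete. This proves the theorem for $\Cris^\dagger$.

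It remains to see that finite presentation descends along families of types (C) and (G). Let $M$ be a module on $]X[_V$ with finitely presented pullbacks, and fix $v$. The stalk $M_v$ is finitely presented; for type (G) this uses faithful flatness. So near $v$ there is a map $M'\to M$, with $M'$ finitely presented, that is bijective at $v$. Its pullbacks are maps of finitely presented modules, so they are bijective near the points over $v$. The maps of tubes are closed, so the pullbacks are bijective over a whole neighborhood of $v$. Hence $M'\cong M$ near $v$.
\end{proof}

\subsection{Failure of effectivity without goodness}\label{SS:example}
Assume that $\operatorname{char}k\ne2$, and set
\[
g(t)=1+\sum_{n\geq1}\varpi^nt^{n^2},\qquad \psi(s)=s\,g(s^2),\qquad\varphi(t)=t\,g(t)^2.
\]
The series $\psi$ has radius of convergence exactly $1$. Both $\psi$ and $\varphi$ reduce to the identity modulo $\varpi$, so they define automorphisms of the formal torus $\widehat{\mathbb G}_m$. Glue two formal projective lines along $\widehat{\mathbb G}_m$ by $\psi$ to obtain a formal scheme $P'$, and by $\varphi$ to obtain $P$. We have $\psi(s)^2=\varphi(s^2)$ and $\psi(-s)=-\psi(s)$. So squaring defines a morphism $P'\to P$, and $s\mapsto-s$ defines an involution $\sigma$ of $P'$ over $P$. Put $W=P'_K$ and $V=P_K$. Let $w\in W$ be the common Gauss point of the two lines, and let $v$ be its image.

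\begin{lemma}\label{L:constants}
We have $\calO_{W,w}=K$.
\end{lemma}

\begin{proof}
Let $\eta$ be the Gauss point of $\mathbb P^{1,\mathrm{an}}_K$, and let $L$ be the local ring of $\mathbb P^{1,\mathrm{an}}_K$ at $\eta$. It is a henselian valued field of characteristic $0$, so it is algebraically closed in its completion $\calH(\eta)$ \cite[\S\S2.3--2.4]{Berk}. A germ at $w$ is determined by its restrictions $F_1,F_2\in L$ to the two lines, and these satisfy $F_2=\psi^*F_1$ in $\calH(\eta)$.

Suppose that $F_1\notin K$. Then $F_1$ is a nonconstant morphism from a neighborhood of $\eta$ to the affine line. A nonconstant morphism of curves without boundary is finite on germs \cite[\S3.1]{Berk}. So $L$ is finite over $F_1^*\calO_\xi$, where $\xi=F_1(\eta)=F_2(\eta)$. In particular $s$ is integral over $F_1^*\calO_\xi$. Applying $\psi^*$, we find that $\psi(s)$ is integral over $F_2^*\calO_\xi\subset L$. Hence $\psi(s)\in L$.

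The local ring of the closed unit disc at $\eta$ embeds in $\calH(\eta)$. So this germ agrees with the power series $\psi$ near $\eta$ in the disc. The two glue to a function on an open neighborhood of the closed unit disc. Such a neighborhood contains a disc of radius greater than $1$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:effective}(ii)]
Let $X=\mathbb G_m\subset P'$ and $Y=\mathbb G_m\subset P$. The function on $X\times_YX=X\sqcup X$ that equals $1$ on the diagonal and $-1$ on the other component is a descent datum on $\calO_X^\dagger$. Suppose that it comes from a crystal $E$ on $Y$ in the full site. Then $\sigma$ acts by $-1$ on the stalk $(E_{X,W})_w\cong\calO_{W,w}=K$. On the other hand, the crystal condition gives
\[
(E_{X,W})_w=(E_{Y,V})_v\otimes_{\calO_{V,v}}\calO_{W,w},
\]
with $\sigma$ acting through the second factor. By Lemma \ref{L:constants} this action is trivial, a contradiction.
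\end{proof}

\begin{remark}\label{R:adic}
Theorem \ref{T:descent} depends on the use of Berkovich spaces. Take $K$ discretely valued, $\operatorname{char}k\neq2$, and work on the adic site of \cite{LS22}. Let $X\to Y$ be the squaring map of $\mathbb G_m$, and let $W\to V$ be the squaring map of the adic unit circle. Then $(X,W)\to X\times_Y(Y,V)$ is a local isomorphism. Let $x\in V$ be the closed point of rank two at the boundary of the residue disc of $1$. It has two preimages $x'$ and $x''$. The skyscraper sheaf $\calO_{V,x}$ defines a crystal on $(Y,V)$, and the invariant sections of its pullback form the ring $\calO_{W,x'}$. This ring contains a square root of the coordinate $t$, while $\calO_{V,x}$ does not. So descent fails in degree $0$.
\end{remark}

\section{Morphisms of descent are $h$-covers}\label{S:converse}

In this section $\operatorname{char}k=p>0$ and $C$ is the good site. For a presheaf of sets $S$ on varieties, put $H^i(S)=H^i(S^\dagger,\calO^\dagger)$. For a variety this is rigid cohomology, by le Stum's comparison theorem \cite{LS11}. For the sieve generated by a morphism, it is the cohomology of the \v Cech nerve. By Corollary \ref{C:stalks}, a map of presheaves over $Y$ that is bijective on stalks induces an isomorphism on $H^*$. Likewise, a short sequence of presheaves $\Q[S]$ that is exact on stalks gives a long exact sequence.

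\subsection{Cohomology in top degree}
We need the following familiar properties for arbitrary $K$ and $k$.

\begin{lemma}\label{L:top}
Let $Z$ be a quasi-projective variety of dimension $d$.
\begin{itemize}
\item[(i)] Each $H^i(Z)$ is finite dimensional, and $H^i(Z)=0$ for $i>2d$.
\item[(ii)] If $Z$ is integral and not proper, then $H^{2d}(Z)=0$.
\item[(iii)] If $Z$ is integral, projective, and smooth over a finite extension of $k$, then $H^{2d}(Z)\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
Step 1: (The smooth case.) Suppose that $Z$ is smooth over $k$. If $K$ is discretely valued, the lemma follows from Berthelot's finiteness theorem and Poincar\'e duality \cite{Bt1,Bt2}.

In general, $Z$ is defined over a finitely generated subfield $k_0\subset k$. Lifting a separating transcendence basis and using Hensel's lemma gives a complete discretely valued subfield $K_0\subset K$ with residue field $k_0$. The rigid cohomology of a smooth affine variety is the overconvergent de Rham cohomology of a lift, and this commutes with every extension of complete valued fields \cite[\S5]{Vez}. By Mayer--Vietoris the same holds for $Z$. So the lemma holds for $Z$.

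Next suppose that $Z$ is smooth over a finite extension $k'$ of $k$. For a large power $q$ of $p$, the reduction of the Frobenius twist $(\Spec k')^{(q)}$ is \'etale over $k$. Then $(Z^{(q)})_{\mathrm{red}}$ is smooth over $k$. The relative Frobenius $Z\to(Z^{(q)})_{\mathrm{red}}$ is a finite universal homeomorphism, so it is bijective on valuative points. The lemma thus holds in this case too, which proves (iii).

\smallskip
Step 2: (Finiteness.) By de Jong \cite[Theorem 4.1 and Remark 4.2]{dJ}, every integral separated variety of finite type has a quasi-projective alteration that is smooth over a finite extension of $k$. So any $Z$ has a proper hypercover by finite disjoint unions of such varieties. Finite dimensionality follows from Theorem \ref{T:descent}.

\smallskip
Step 3: (Vanishing.) We use induction on $d$, and we may assume that $Z$ is reduced. Let $Z_1\to Z$ be projective and an isomorphism outside a closed subset $D$, with preimage $D_1$. The sequence
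\[
0\to\Q[D_1]\to\Q[D]\oplus\Q[Z_1]\to\Q[Z]\to0
\]
is exact on stalks. If $D$ and $D_1$ have dimension less than $d$, the induction hypothesis gives $H^i(Z)\cong H^i(Z_1)$ for $i\geq2d$. Applying this to the normalization, we may assume that $Z$ is integral.

Let $Z'\to Z$ be an alteration as in Step 2. It is proper over $k$ exactly when $Z$ is. By flattening \cite[Th\'eor\`eme 5.2.2]{RG}, there is a projective birational $Z_1\to Z$, with $Z_1$ normal, such that the reduced dominant component $Z_1'$ of $Z'\times_ZZ_1$ is finite over $Z_1$. Let $Z_2$ be the normalization of $Z_1$ in a finite normal extension of $k(Z)$ containing $k(Z')$, and let $G$ be the automorphism group of that extension.

Since $Z_1$ is normal, $G$ acts transitively on the geometric fibers of $Z_2\to Z_1$ \cite[V, \S2, no.~3]{Bou}. So $\Q[Z_2]_G\to\Q[Z_1]$ is bijective on stalks, and $H^i(Z_1)=H^i(Z_2)^G$. As $Z_2\to Z_1$ factors through $Z_1'$, we obtain for $i\geq2d$ an injection
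\[
H^i(Z)\cong H^i(Z_1)\hookrightarrow H^i(Z_1')\cong H^i(Z').
\]
The remaining assertions follow from Step 1.
\end{proof}

\subsection{Valuative points that do not lift}

\begin{lemma}\label{L:flatten}
Let $Y$ be an integral quasi-projective variety of dimension $d$, and let $X\to Y$ be of finite type. Suppose that some dominant valuative point $y$ of $Y$ does not lift to $X$.
\begin{itemize}
\item[(i)] There are a closed subset $D\subsetneq Y$, a blow up $Y'\to Y$ that is an isomorphism outside $D$, and an open subset $Y^\circ\subsetneq Y'$, with the following property. Every valuative point of $Y$ that lifts to $X$ either factors through $D$ or lifts to $Y^\circ$.
\item[(ii)] If $S$ is the sieve generated by $X\to Y$, then $H^{2d}(Y)\to H^{2d}(S)$ is zero.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose $D$ so that $X$ is flat over $Y\setminus D$. By \cite[Th\'eor\`eme 5.2.2]{RG}, there is a blow up $Y'\to Y$ centered in $D$ such that the strict transform $X'\to Y'$ is flat. Let $Y^\circ$ be its image, which is open. If $Y^\circ=Y'$, then $X'\to Y'\to Y$ is an $h$-cover and $y$ lifts to $X$. So $Y^\circ\neq Y'$.

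Consider a valuative point of $X$ whose generic point does not lie over $D$. It lifts to $X\times_YY'$ by properness. The lift factors through $X'$ because a valuation ring is a domain. So it maps to $Y^\circ$.

(ii) Let $S'\supset S$ be the sieve generated by $X$, $Y^\circ$ and $D$, and put $D^\circ=Y^\circ\times_YD$. We claim that
\[
0\to\Q[D^\circ]\to\Q[D]\oplus\Q[Y^\circ]\to\Q[S']\to0
\]
is exact on stalks. At a valuative point that factors through $D$, the stalks of $D^\circ$ and $Y^\circ$ agree, and those of $D$ and $S'$ are single points. Any other valuative point has at most one lift to $Y^\circ$. By (i), it has one exactly when the stalk of $S'$ is nonempty. This proves the claim, and gives an exact sequence
\[
H^{2d-1}(D^\circ)\to H^{2d}(S')\to H^{2d}(D)\oplus H^{2d}(Y^\circ).
\]
Both $D$ and $D^\circ$ have dimension less than $d$. The variety $Y^\circ$ is either empty, or integral of dimension $d$ and not proper. So $H^{2d}(S')=0$ by Lemma \ref{L:top}, and the map in (ii) factors through this group.
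\end{proof}

\begin{proof}[Proof of Theorem \ref{T:converse}]
The \v Cech nerve of an $h$-cover is an $h$-hypercover. So (a) implies (b), (e) and (f), by Theorems \ref{T:descent} and \ref{T:effective}(i). Clearly (b) implies (c), and (c) implies (d). Condition (e) implies (d) on taking the derived endomorphisms of $\calO^\dagger$.

Now suppose that some valuative point $y\colon\Spec R\to Y$ does not lift. Conditions (d) and (f) are stable under base change. So we may replace $Y$ by an affine open subscheme of the reduced closure of the image of $y$, and assume that $Y$ is affine and integral and $y$ is dominant. We first derive a contradiction from (d).

\smallskip
Step 1: (Reduction to a smooth projective base.) Choose a maximal ideal in the image of $\calO(Y)$ in the residue field of $R$, and a valuation ring of that field centered at it. Replace $R$ by the preimage of this valuation ring. Then $y$ still does not lift, and its center is now a closed point $c\in Y$.

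Let $\overline Y$ be an integral projective compactification of $Y$. The point $y$ does not lift along
\[
X\sqcup(\overline Y\setminus\{c\})\to\overline Y.
\]
This morphism also satisfies (d). Indeed, the sieves of universal descent for rigid cohomology form a topology, which contains the Zariski covers. The sieve of this morphism contains that of $f$ over $Y$, and is maximal over $\overline Y\setminus\{c\}$.

Next pull back along an alteration of $\overline Y$ given by de Jong's theorem, and lift $y$ to that alteration. We may thus assume that $Y$ is integral, projective of dimension $d$, and smooth over a finite extension of $k$, with $y$ dominant. By Lemma \ref{L:top}, $H^{2d}(Y)\neq0$.

\smallskip
Step 2: (Passage to finite subfamilies.) Choose an affine open cover $\{X_\alpha\}$ of $X$. For a finite set $I$ of indices, let $S_I$ be the sieve generated by $\coprod_{\alpha\in I}X_\alpha\to Y$. The filtered union $S$ of the $S_I$ has the same stalks as the sieve generated by $f$. So (d) gives $H^{2d}(Y)\cong H^{2d}(S)$.

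The spaces $H^j(S_I)$ are finite dimensional, by Lemma \ref{L:top} and the \v Cech spectral sequence. A filtered inverse system of finite dimensional vector spaces is the dual of a filtered direct system, so its higher inverse limits vanish. Therefore
\[
H^{2d}(S)=\varprojlim_IH^{2d}(S_I).
\]
By Lemma \ref{L:flatten}(ii), every map $H^{2d}(Y)\to H^{2d}(S_I)$ is zero. So $H^{2d}(Y)=0$, a contradiction. Thus (d) implies (a).

\smallskip
Step 3: (Condition (f).) Return to the affine integral $Y$, and suppose that $f$ is quasi-compact and satisfies (f). Base change to closed points shows that the constructible image of $f$ contains them all. So $f$ is surjective. Take $D$, $Y'$ and $Y^\circ$ as in Lemma \ref{L:flatten}(i), and choose a closed point $c\in Y'\setminus Y^\circ$. By surjectivity, $c$ lies over $D$. Choose an integral curve $\Gamma\subset Y'$ through $c$ that does not lie over $D$.

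The fiber of $X\times_Y\Gamma$ over $c$ is stable under generization. Otherwise there would be a valuative point of $X\times_Y\Gamma$ dominating $\Gamma$ and centered over $c$. The unique lift to $Y'$ of its image in $Y$ would not land in $Y^\circ$, contrary to Lemma \ref{L:flatten}(i).

So this fiber is open and closed. Its characteristic function is an idempotent of $H^0(X\times_Y\Gamma)$ whose two pullbacks to the \v Cech nerve agree. It is different from $0$ and $1$ because $f$ is surjective. By (f) it descends to a nontrivial idempotent of $H^0(\Gamma)$. This is impossible, since $\Gamma$ is connected. Thus (f) implies (a).
\end{proof}

\end{document}
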